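\documentclass[letterpaper, oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath, enumitem, mathtools, bm, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\extSn}{\widetilde{\Sym_n}}
\newcommand{\shift}{\bm{\omega}}
\newcommand{\rot}{\mathcal{R}}
\newcommand{\tsc}{{\underline{c}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Des}{Des}

\title{A short proof of Blasiak's conjecture on sign insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
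Blasiak's sign insertion attaches a recording tableau to every affine permutation. He conjectured that, inside a two-sided Kazhdan-Lusztig cell, the fibers of this map are exactly the left cells. Kim and Pylyavskyy proved this using the affine matrix-ball construction and a theory of partial rotations. We give a short proof which needs neither of these, nor any classification of cells. It combines general properties of cells with two elementary observations, one on row bumping and one on affine permutations which, together with their inverses, have increasing windows.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle

\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{kl79} used their basis of the Hecke algebra to partition an arbitrary Coxeter group in three ways: into left, right, and two-sided cells. These partitions are hard to compute from the definition, so one looks for combinatorial algorithms that detect them. For the symmetric group, Robinson-Schensted insertion does this: the left cells are the fibers of the recording tableau.

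The cells of affine symmetric groups were determined by Shi \cite{shi86} and Lusztig \cite{lus85b}. Two-sided cells are labeled by partitions and left cells by tabloids. These labels can be computed by the affine matrix-ball construction (AMBC) of Chmutov, Pylyavskyy, and Yudovina \cite{cpy18}, and a dual construction by growth diagrams was recently given by Huang and Zhang \cite{hz26}.

Blasiak \cite{bla11} proposed a much lighter algorithm, sign insertion, which works with a single row and returns each bumped letter to the input. He conjectured that two elements of a two-sided cell lie in the same left cell precisely when their recording tableaux agree. The only earlier proof known to us is that of Kim and Pylyavskyy \cite{kp23}. They move around inside a left cell and check that the recording tableau does not change. Since star operations do not connect affine cells in general (see \cite{clp17}), they introduce partial rotations, compute their effect on AMBC, prove a Diamond Lemma by case analysis, and finish with asymptotic arguments.

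The proof given here does not need to connect the elements of a left cell. A bumping step is a composite of right star operations and a shift, and this composite depends only on the length of the row. Such operations carry left cells to left cells, so sign insertion acts on an entire left cell at once. This proves one half of the conjecture (Lemma \ref{lem:parallel}). It also reduces the other half to showing that the left cell containing the final row of $w$ depends only on the two-sided cell of $w$. That follows from a symmetry between $w$ and $w^{-1}$, which we obtain by running sign insertion twice (Lemma \ref{lem:sym}). The only results we quote are the standard properties \ref{it:sym}--\ref{it:lus} below, which hold in every affine type and all date from 1987 or earlier.

Several of the ideas have earlier sources. The factorization of a bumping step (Lemma \ref{lem:bump}) is observed in \cite[Lemma 4.2 and \S 5.4]{kp23}, where two insertions are also run side by side; we include a full proof. Following descent sets along star operations is the method of Vogan's generalized $\tau$-invariant \cite{vog79}, \cite[\S 5]{kl79}, and transporting affine left cells by star operations and shifts goes back to Shi \cite{shi86} and Xi \cite{xi02}. The case of the conjecture in which nothing is bumped is the type $A$ case of the theorem of Lusztig and Xi on canonical left cells \cite{lx88}. We reprove this case and do not assume it. Lemma \ref{lem:gelfand} is a form of Gelfand's classical trick for double cosets, and we claim no originality for it or for its relevance to canonical left cells (compare \cite{lx88} and \cite[Chapter 3]{xi02}).

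Section \ref{sec:not} fixes notation, and Section \ref{sec:cells} lists the properties of cells that we use. Section \ref{sec:main} defines sign insertion and states the theorem, which is proved in Section \ref{sec:proof}.

\section{Notation and definitions}\label{sec:not}

Fix an integer $n\geq 2$ (for $n=1$ the conjecture is trivial), and let $[a,b]$ denote an interval of integers. The extended affine symmetric group $\extSn$ consists of the bijections $w\colon \bZ\to\bZ$ with $w(i+n)=w(i)+n$ for all $i$. We identify $w$ with its \emph{window} $[w(1),\ldots,w(n)]$. The windows are exactly the words of $n$ integers that are distinct modulo $n$.

The group is generated by the simple reflections $s_i$ for $i\in \bZ/n\bZ$, where $s_i$ exchanges $j$ and $j+1$ for all $j\equiv i \pmod n$, together with the shift $\shift\colon j\mapsto j+1$. Note that
\[ w\shift=[w(2),\ldots,w(n),w(1)+n]. \]
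Put $\Des(w)=\{i\in[1,n-1]\mid w(i)>w(i+1)\}$. This set indexes the right descents of $w$ among $s_1,\ldots,s_{n-1}$, and it is empty exactly when the window of $w$ is increasing.

Let $\rot(j)=n+1-j$ for $j\in\bZ$. The \emph{rotation} of $w\in\extSn$ is $\rot(w)=\rot\circ w\circ\rot$. Rotation is an automorphism of $\extSn$ with $\rot(s_i)=s_{n-i}$ and $\rot(\shift)=\shift^{-1}$.

\section{Cells and star operations}\label{sec:cells}

Let $\{C_w\}$ be the Kazhdan-Lusztig basis of the Hecke algebra $\cH$ of $\extSn$. The preorder $\leq_L$ (resp.\ $\leq_R$) is generated by declaring $v$ to be below $w$ whenever $C_v$ occurs in an element of $\cH C_w$ (resp.\ $C_w\cH$). These two preorders together generate $\leq_{LR}$. The classes of the associated equivalence relations $\sim_L$, $\sim_R$, $\sim_{LR}$ are the left, right, and two-sided cells. The two-sided cells are usually written $\tsc_\lambda$ with $\lambda\vdash n$, but this labeling plays no role in the proof.

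For $j\in[2,n-1]$, the \emph{right star operation} $K_j$ attached to $\{s_{j-1},s_j\}$ is defined on those $w$ for which $\Des(w)$ contains exactly one of $j-1$ and $j$. It changes the letters in positions $j-1,j,j+1$ of the window by the Knuth relation
\[ acb\leftrightarrow cab \qquad\textnormal{or}\qquad bca\leftrightarrow bac \qquad\qquad (a<b<c). \]
By a \emph{move} we mean one of the maps $K_j$ or the map $w\mapsto w\shift$. We use the following properties, where $v,w\in\extSn$.
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item\label{it:sym} The conditions $v\sim_L w$, \ $v^{-1}\sim_R w^{-1}$, and $\rot(v)\sim_L\rot(w)$ are equivalent.
\item\label{it:des} If $v\sim_L w$, then $\Des(v)=\Des(w)$.
\item\label{it:move} If a move $f$ is defined at $w$, then $f(w)\sim_R w$. If $f$ is defined at both $v$ and $w$, then $v\sim_L w$ if and only if $f(v)\sim_L f(w)$.
\item\label{it:lus} The equivalence relation $\sim_{LR}$ is generated by $\sim_L$ and $\sim_R$.
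\end{enumerate}
Property \ref{it:sym} holds because $C_w\mapsto C_{w^{-1}}$ is an anti-automorphism of $\cH$ and $C_w\mapsto C_{\rot(w)}$ is an automorphism. Property \ref{it:des} is \cite[Proposition 2.4]{kl79}. Property \ref{it:move} for star operations is in \cite[\S 4]{kl79}; for the shift it holds because $C_{w\shift}=C_wC_{\shift}$ and $C_{\shift}$ is invertible.

For \ref{it:lus}, note that if $v\sim_{LR}w$, then a chain of relations $\leq_L$ and $\leq_R$ leading from $v$ to $w$ stays inside one two-sided cell. Lusztig showed that between elements of one two-sided cell, $\leq_L$ implies $\sim_L$ and $\leq_R$ implies $\sim_R$ (\cite[Theorem 5.4]{lus85a} and \cite[Corollary 1.9]{lus87}). The versions of these results for extended affine Weyl groups are collected in \cite[1.2(a), 1.3(e), 1.4.1(g),(h)]{xi02}.

\section{Sign insertion and the main theorem}\label{sec:main}

We describe Blasiak's algorithm \cite[Algorithm 9.7]{bla11} in the conventions of \cite[\S 4]{kp23}, where the translation from his conventions is explained. It maintains two increasing words $\fP,\fQ$ and a queue $u$. Given $w\in\extSn$, start with $\fP$ and $\fQ$ empty and with $u$ equal to the window of $w$. For $i=1,2,\ldots$, step $i$ removes the first letter $a$ from $u$ and is of one of two types.
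\begin{enumerate}[label=\textbullet]
\item \emph{Appending.} If no letter of $\fP$ exceeds $a$, put $a$ at the end of $\fP$ and $i$ at the end of $\fQ$.
\item \emph{Bumping.} If some letter of $\fP$ exceeds $a$, overwrite the least such letter $b$ with $a$, and put $b+n$ at the end of $u$.
\end{enumerate}
The algorithm stops when $u$ is empty, that is, right after the $n$-th appending step. The final words $\fP$ and $\fQ$ are denoted by $\sgn_\fP(w)$ and $\sgn_\fQ(w)$. An infinite run of bumping steps is impossible, since each of them lowers the sum of the letters of $\fP$ and no letter ever falls below the minimum of the original window. So the algorithm terminates, and the \emph{recording tableau} $\sgn_\fQ(w)$ carries the same information as the sequence of types of its steps.

After $i$ steps the concatenation of $\fP$ and $u$ is again a window, and we call the corresponding element $w^{(i)}\in\extSn$. These elements lead from $w^{(0)}=w$ to $\sgn_\fP(w)$, which we regard as an element of $\extSn$ with increasing window.

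\begin{example}\label{ex:sign}
For $n=4$ and $w=[2,1,7,8]$ the algorithm runs as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
i&\fP&\fQ&u\\
\hline
0&\emptyset&\emptyset&2,1,7,8\\
1&2&1&1,7,8\\
2&1&1&7,8,6\\
3&1,7&1,3&8,6\\
4&1,7,8&1,3,4&6\\
5&1,6,8&1,3,4&11\\
6&1,6,8,11&1,3,4,6&\emptyset\\
\hline
\end{array}
\]
Step 5 factors into moves as
$[1,7,8,6]\xmapsto{K_3}[1,7,6,8]\xmapsto{K_2}[7,1,6,8]\xmapsto{\,\cdot\shift\,}[1,6,8,11]$.
\end{example}

\begin{lem}\label{lem:bump}
Suppose that $\fP$ has length $p<n$ after $i$ steps.
\begin{enumerate}
\item If $p\notin\Des(w^{(i)})$, then step $i+1$ is appending and $w^{(i+1)}=w^{(i)}$.
\item If $p\in\Des(w^{(i)})$, then step $i+1$ is bumping and $w^{(i+1)}=(K_2\circ\cdots\circ K_p)(w^{(i)})\cdot\shift$. Each $K_j$ is defined where it is applied, and for $p=1$ the composite is the identity.
\end{enumerate}
In particular, $\sgn_\fP(w)\sim_R w$ for all $w\in\extSn$.
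\end{lem}
\begin{proof}
Since $\fP$ is increasing, only the formula in (2) needs checking. The window of $w^{(i)}$ begins with $x_1,\ldots,x_p,a$, where $x_1<\cdots<x_p$ and $a<x_p$. Let $k$ be least with $x_k>a$.

For $j=p,\ldots,k+1$ in turn, $K_j$ meets the letters $(x_{j-1},x_j,a)$ with $a<x_{j-1}<x_j$ and changes them to $(x_{j-1},a,x_j)$. After this, $a$ directly follows $x_k$. For $j=k,\ldots,2$ in turn, $K_j$ meets $(x_{j-1},x_k,y)$, where $y=a$ if $j=k$ and $y=x_j$ otherwise. As $x_{j-1}<y<x_k$, it changes these letters to $(x_k,x_{j-1},y)$. The window now begins with
\[ x_k,\ x_1,\ldots,x_{k-1},a,x_{k+1},\ldots,x_p. \]
Right multiplication by $\shift$ deletes $x_k$ and puts $x_k+n$ at the end of the window, which gives $w^{(i+1)}$. The last assertion follows from \ref{it:move}.
\end{proof}

We can now state Blasiak's conjecture \cite[Conjecture 9.17(b)]{bla11}, first proved in \cite[Theorem 4.4]{kp23}.

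\begin{thm}\label{thm:main}
For $v,w\in\extSn$, we have $v\sim_L w$ if and only if $v\sim_{LR}w$ and $\sgn_\fQ(v)=\sgn_\fQ(w)$. Equivalently, the nonempty fibers of $\sgn_\fQ$ on a two-sided cell $\tsc_\lambda$ are exactly the left cells contained in $\tsc_\lambda$.
\end{thm}

\section{Proof of Blasiak's conjecture}\label{sec:proof}

\subsection{The left cell determines \texorpdfstring{$\fQ$}{Q}}
We begin by running two insertions side by side.

\begin{lem}\label{lem:parallel}
For $v,w\in\extSn$, we have $v\sim_L w$ if and only if $\sgn_\fQ(v)=\sgn_\fQ(w)$ and $\sgn_\fP(v)\sim_L\sgn_\fP(w)$.
\end{lem}
\begin{proof}
Suppose that the first $i$ steps for $v$ have the same types as the first $i$ steps for $w$. Then the two words $\fP$ have equal lengths throughout these steps. By Lemma \ref{lem:bump}, one and the same sequence of moves takes $v$ to $v^{(i)}$ and $w$ to $w^{(i)}$. Hence \ref{it:move} gives
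\begin{equation}\label{eq:parallel}
v\sim_L w\quad\Longleftrightarrow\quad v^{(i)}\sim_L w^{(i)}.
\end{equation}
If moreover $v\sim_L w$, then $\Des(v^{(i)})=\Des(w^{(i)})$ by \ref{it:des}. So by Lemma \ref{lem:bump} either both insertions stop, or their next steps again have the same type. By induction on $i$, it follows that $v\sim_L w$ implies $\sgn_\fQ(v)=\sgn_\fQ(w)$.

Whenever $\sgn_\fQ(v)=\sgn_\fQ(w)$, the types agree at every step. Then \eqref{eq:parallel} at the last step says that $v\sim_L w$ if and only if $\sgn_\fP(v)\sim_L\sgn_\fP(w)$. This proves both directions.
\end{proof}

\subsection{Inverses, rotation, and sign insertion}
Next we compare the insertions of $w$ and $w^{-1}$.

\begin{lem}\label{lem:gelfand}
If $z\in\extSn$ and $z^{-1}$ both have increasing windows, then $z^{-1}=\rot(z)$.
\end{lem}
\begin{proof}
For $m\in\bZ$, let $I_m=\{i\in[1,n]\mid z(i)-mn\in[1,n]\}$ and $J_m=z(I_m)-mn$, so that $z^{-1}(J_m)=I_m-mn$. Each of the families $(I_m)$ and $(J_m)$ partitions $[1,n]$, with empty blocks allowed. As $m$ grows, the blocks $I_m$ run from left to right because $z$ increases on $[1,n]$, and the blocks $J_m$ run from right to left because $z^{-1}$ increases on $[1,n]$. Since $I_m$ and $J_m$ have the same size, $J_m=\rot(I_m)$. Therefore $\rot(z)$ restricts to an increasing bijection
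\[ J_m\xrightarrow{\ \rot\ }I_m\xrightarrow{\ z\ }J_m+mn\xrightarrow{\ \rot\ }I_m-mn. \]
But $z^{-1}$ is also an increasing bijection $J_m\to I_m-mn$. So the two agree on every $J_m$, and hence have the same window.
\end{proof}

\begin{lem}\label{lem:sym}
For every $w\in\extSn$ we have $\sgn_\fP(w)\sim_L\rot(\sgn_\fP(w^{-1}))$.
\end{lem}
\begin{proof}
Put $x=\sgn_\fP(w)$ and $z=\sgn_\fP(x^{-1})$, both of which have increasing windows. Lemma \ref{lem:bump} gives $x\sim_R w$ and $z\sim_R x^{-1}$, so by \ref{it:sym} we have
\[ x^{-1}\sim_L w^{-1}\qquad\textnormal{and}\qquad z^{-1}\sim_L x. \]
The first relation gives $z\sim_L\sgn_\fP(w^{-1})$ by Lemma \ref{lem:parallel}. The second shows, by \ref{it:des}, that $z^{-1}$ has an increasing window. Now Lemma \ref{lem:gelfand} and \ref{it:sym} yield
\[ x\sim_L z^{-1}=\rot(z)\sim_L\rot(\sgn_\fP(w^{-1})).\qedhere \]
\end{proof}

\begin{example}
In Example \ref{ex:sign} we have $x=[1,6,8,11]$ and $x^{-1}=[1,-2,-4,-1]$. The second insertion gives $z=[-4,-1,2,9]$, and indeed $z^{-1}=[-4,3,6,9]=\rot(z)$.
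\end{example}

\subsection{The two-sided cell and \texorpdfstring{$\fQ$}{Q} determine the left cell}
It remains to combine Lemmas \ref{lem:parallel} and \ref{lem:sym}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:parallel}, it suffices to show that $v\sim_{LR}w$ implies $\sgn_\fP(v)\sim_L\sgn_\fP(w)$. For this implication, \ref{it:lus} allows us to assume that $v\sim_L w$ or $v\sim_R w$. The first case is part of Lemma \ref{lem:parallel}. In the second case $v^{-1}\sim_L w^{-1}$, so the same lemma gives $\sgn_\fP(v^{-1})\sim_L\sgn_\fP(w^{-1})$. By Lemma \ref{lem:sym} and \ref{it:sym},
\[ \sgn_\fP(v)\sim_L\rot(\sgn_\fP(v^{-1}))\sim_L\rot(\sgn_\fP(w^{-1}))\sim_L\sgn_\fP(w).\qedhere \]
\end{proof}

\begin{rmk}
Property \ref{it:lus} is the only input that goes beyond \cite{kl79}, and it serves only to split a two-sided equivalence into one-sided ones. It is a small part of the description of cells that \cite[\S 3]{kp23} takes as its starting point, in which every left cell of $\tsc_\lambda$ meets every right cell of $\tsc_\lambda$.
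\end{rmk}

\end{document}
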